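\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{asm}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hm}{hm}

\begin{document}
\title{Fast exact simulation of the first passage of a random walk\\ into an arbitrary set}
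\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact simulation algorithm for the time and place at which simple random walk on $\Z^d$ first enters an arbitrary subset of space-time. Given the dyadic Hausdorff content of the set, its expected running time up to a horizon $T$ is $(\log T)^{O(d)}$, whatever the geometry of the set. We deduce that the harmonic measure from infinity of any set in a box of side $R$ can be sampled exactly in expected time $(\log R)^{O(d)}$, while sites are inserted and deleted in time $O(\log R)$ each. In particular, diffusion-limited aggregation with $n$ particles can be simulated exactly in expected time $n(\log n)^{O(d)}$ in every dimension $d\ge2$.
\end{abstract}

\section{Introduction}

Sampling the point at which a random walk first enters a set is the basic step of Monte Carlo methods for the Laplace and heat equations. It also drives diffusion-limited aggregation (DLA)~\cite{WS}, in which particles arrive from infinity one at a time and stick to a growing cluster.

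The standard way to accelerate this step is the walk on spheres~\cite{Muller}, which repeatedly jumps to the boundary of a large ball that avoids the set. Binder and Braverman~\cite{BB09,BB12} determined its worst-case cost. For $d\ge3$ the number of jumps can be polynomial in the resolution, and for $d\ge4$ this happens even for connected sets. It is natural to ask whether some other algorithm is fast for \emph{every} set. The question matters most for DLA. There the set changes after each sample, so its hitting distribution cannot be tabulated, and little is proved about its geometry (see~\cite{DJ} for recent results).

We answer this question for simple random walk on $\Z^d$. Algorithm~\ref{alg:main} below has no bias, allows the set to move with time, and has polylogarithmic expected cost uniformly over all sets.

\subsection{Structure of Algorithm~\ref{alg:main}}

Let $X$ be simple random walk on $\Z^d$, $d\ge1$, started at $x_0$. For $\cA\subset\N_0\times\Z^d$ and an integer $T\ge2$, we wish to sample
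\begin{equation}\label{eq:event}
\chi:=(\tau\wedge T,\,X_{\tau\wedge T}),\qquad\text{where}\quad \tau:=\inf\{t\ge0:(t,X_t)\in\cA\}.
\end{equation}
The algorithm refines the path on a tree of time intervals. An interval is \emph{marked} if the walk begins it near a space-time cube of matching size in which $\cA$ has maximal Hausdorff content. Every entrance into $\cA$ is marked, and only polylogarithmically many marks occur before $\tau$.

The difficulty is to find the marks without inspecting the intervals between them. If a long interval contains few marks on average, we draw at most one candidate from the intensity measure of the marks (Algorithm~\ref{alg:propose}). We keep it if no mark precedes it, and otherwise skip the whole interval. Testing the candidate is a problem of the same type. Algorithm~\ref{alg:clear} solves it recursively, ordering the marks by random labels instead of by time.

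\subsection{Complexity of Algorithm~\ref{alg:main}}

Arithmetic operations and comparisons on reals, integer parts, $\exp$, $\log$, the gamma function and uniform random numbers have unit cost. In this model, binomial and hypergeometric variables can be sampled exactly in expected time bounded uniformly in their parameters~\cite{Devroye}.

Theorem~\ref{thm:main} bounds the expected cost of Algorithm~\ref{alg:main} by $(\log T)^{O(d)}$. The main step is Lemma~\ref{lem:cubic}: with random labels, a path containing $N$ marks causes at most $(N+1)^3$ recursive calls on average, wherever the marks lie. Theorem~\ref{thm:dynamic} removes the time horizon for fixed sets, and Corollary~\ref{cor:dla} gives the near-linear bound for DLA, which is optimal up to the logarithmic factor. Our constants and exponents are large, and we make no claim about practical performance.

\subsection{Comparison with the literature}

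The closest work is~\cite{BB09,BB12}. By~\cite[Thm~1]{BB12}, the worst-case number of jumps that the walk on spheres needs to come within $\varepsilon$ of the boundary is of order
\[
\varepsilon^{-(2-4/d)}\ \text{ for general domains, }d\ge3,\qquad
\varepsilon^{-(2-4/(d-1))}\ \text{ for connected complements, }d\ge4.
\]
The bound is polylogarithmic when the complement has Hausdorff content of codimension at most $2$ uniformly at all scales. These results concern Brownian motion, but the obstruction is also present on the lattice. For the set $m\Z^d$ with $d\ge3$, a jump covers $O(m^2)$ steps on average, while the hitting time is typically of order $m^d$. Hausdorff content and Frostman measures are tools of the analysis in~\cite{BB12}. Here the content is maintained by the algorithm, which then moves through regions that intersect the set.

Simulations of DLA use lattice versions of the walk on spheres with hierarchical maps of the cluster~\cite{BallBrady}. Loh~\cite{Loh} reduces their bias in the plane below $10^{-12}$. We know of no earlier exact algorithm for DLA with a proved near-linear running time. For $d\ge4$ we know of no such bound even for approximate simulation. Dynamic Laplacian solvers such as~\cite{DGGP} apply to general graphs, but they are approximate and take the whole graph as input.

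Several ingredients have a history. Lazy generation of a walk by hypergeometric splitting appears in~\cite{BRY}. Sampling a union of events by proposing one of them and testing whether it is the first is the method of Karp, Luby and Madras~\cite{KLM}. Recursive queries governed by random ranks were used for local graph algorithms in~\cite{NO}, and processing them in increasing rank was analysed in~\cite{YYI}. Our counting argument relies instead on the linear order of time. For the link between parabolic Hausdorff measure and hitting probabilities see~\cite{TW}. We add up dependent random costs using the form of Wald's inequality in~\cite{GLM}.

\subsection{Organization of this paper}

Section~\ref{sec:results} states the algorithm and the results. Section~\ref{sec:propose} constructs the candidate sampler. Section~\ref{sec:apps} applies the algorithm to harmonic measure, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The appendices contain standard estimates.

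\section{Sampling the first-passage event of a random walk}\label{sec:results}

We write $|\cdot|$ and $\dist$ for the supremum norm and its distance, and $\|\cdot\|$ for the Euclidean norm. Constants $C,C_1,\dots$ depend only on $d$. Let $L$ be the least integer with $4^L\ge T$. The symbol $\cP$ denotes a bound of the form $CL^{cd}$, with $c$ absolute, that may change from line to line. We delete from $\cA$ the points that $X$ cannot visit for reasons of parity.

\paragraph{Cubes.}
A \emph{cube of level $j\ge0$} is a set $Q=I\times\Delta$, where $I=[k4^j,(k+1)4^j)\cap\Z$ for some $k\in\N_0$ and $\Delta\subset\Z^d$ is a dyadic cube of side $2^j$. We call $I$ the \emph{time} of $Q$. For $j\ge1$, the \emph{children} of $Q$ are the $4\cdot2^d$ cubes of level $j-1$ inside it. The \emph{content} $h$ of $\cA$ is given by
\begin{equation}\label{eq:content}
h(Q):=\1_{\{Q\subset\cA\}}\quad(j=0),\qquad
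h(Q):=\min\Big\{2^{dj},\sum_{Q'\text{ child of }Q}h(Q')\Big\}\quad(j\ge1).
\end{equation}
A cube of level $j$ is \emph{saturated} if $h(Q)=2^{dj}$.

\begin{asm}
The set $\cA$ is accessed through $h$, and each evaluation of $h$ counts as one operation.
\end{asm}

If $\cA$ is given as a list of points, we keep those with $t<T$ within distance $T$ of $x_0$ and store the non-zero values of $h$ in a tree. An evaluation, an insertion or a deletion then costs $O(L)$. Sets that do not move are treated in Subsection~\ref{sub:fixed}.

\paragraph{Nodes.}
A \emph{node} is an interval $v\subset[0,4^L)$ that is the time of a cube. The nodes form a $4$-ary tree whose leaves have level $0$. We write $s(v)$ for the left endpoint of $v$. For an interval $I$, the \emph{count vector} $K_I$ records how often each step $e\in\{\pm e_1,\dots,\pm e_d\}$ occurs among $X_{t+1}-X_t$, $t\in I$. The \emph{state} of $v$ is $(X_{s(v)},K_v)$.

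The following fact is used throughout. Given the states of some disjoint nodes and all steps outside them, the steps inside these nodes are independent uniformly random arrangements of their counts. In particular, the counts of a partition of an interval, given their sum, are multivariate hypergeometric. Each member of the partition can be sampled in expected time $O(1)$.

Let $\lambda$ be the least positive integer with
\begin{equation}\label{eq:lambda}
\delta:=4d\,e^{-\lambda^2/2}\le4^{-(4d+12)L},
\end{equation}
so that $\lambda\le C\sqrt L$. A node $v$ of level $j$ is \emph{normal} if $|K_v(e)-4^j/(2d)|\le\lambda2^j$ for all $e$. The displacement of $X$ over such a node is at most $2\lambda2^j$. Leaves are always normal.

A node $w$ of level $i$ is \emph{marked} if some saturated cube $w\times\Delta$, called a \emph{witness}, satisfies
\[
\dist(X_{s(w)},\Delta)\le32\lambda2^i .
\]
If $(t,X_t)\in\cA$, then the leaf $\{t\}$ is marked. Let $\Top(v)$ be the set of maximal marked nodes contained in $v$, possibly $v$ itself. For a list $\cL$ of disjoint nodes, put $\Top(\cL):=\bigcup_{v\in\cL}\Top(v)$.

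For nodes $w\subset v$, let $\Pi(v,w)$ be the partition of $v$ into $w$ and the siblings of all nodes $w'$ with $w\subset w'\subsetneq v$. The states of its members form the \emph{profile} of $w$ in $v$. The profile determines whether $w\in\Top(v)$, and in that case
\begin{equation}\label{eq:split}
\Top(v)=\{w\}\cup\Top\big(\Pi(v,w)\setminus\{w\}\big).
\end{equation}
The partition has three siblings at each level. Hence, if $v$ has level $k$ and all members of $\Pi(v,w)$ are normal, then
\begin{equation}\label{eq:drift}
|X_{s(w)}-X_{s(v)}|\le 6\lambda2^{k}.
\end{equation}

\paragraph{Light and heavy nodes.}
A \emph{fringe node} of $v$ is a node $y\subsetneq v$ whose parent shares an endpoint with $v$. Its \emph{anchor} $x(y)$ is the position of $X$ at that endpoint (the left one if both are shared). Let $\cQ(v)$ be the set of cubes $y\times\Delta$, where $y$ is a fringe node of some level $j$ and $\dist(x(y),\Delta)\le44\lambda2^j$. It is determined by the state of $v$ and has at most $q:=C\lambda^dL$ elements. Put
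\begin{equation}\label{eq:mass}
m(v):=\Gamma\sum_{Q\in\cQ(v)}h(Q)\,2^{-d\,\mathrm{level}(Q)},\qquad \Gamma:=C_1\lambda^{4d-2},
\end{equation}
with $C_1\ge1$ fixed in Section~\ref{sec:propose}. An unmarked node that is not a leaf is \emph{light} if it is normal and $m(v)\le1/2$. Otherwise it is \emph{heavy}. A node can be classified from its state in $\cP$ operations.

For a light node $v$, Algorithm~\ref{alg:propose} below returns at most one \emph{candidate} $w\in\Top(v)$, together with its profile.

\begin{algorithm}[ht]
\caption{Simulation of $\chi$ in~\eqref{eq:event}}\label{alg:main}
\begin{algorithmic}[1]
\State Partition $[0,T)$ into at most $3L$ nodes, sample their states and put them on a stack, which is always kept with the earliest node on top
\While{the stack is not empty}
  \State Pop a node $v$
  \If{$v$ is a leaf $\{t\}$}
     \State \textbf{if} $(t,X_t)\in\cA$ \textbf{then return} $(t,X_t)$
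  \ElsIf{$v$ is marked or heavy}
     \State Sample the states of the children of $v$ and push them
  \ElsIf{Algorithm~\ref{alg:propose} applied to $v$ returns a candidate $w$}
     \State Let $\cL_-$ and $\cL_+$ be the members of $\Pi(v,w)$ before and after $w$
     \State \textbf{if} \textsc{Clear}$(\cL_-,1)$ \textbf{then} push $\cL_+$ and $w$
  \EndIf
\EndWhile
\State \Return $(T,X_T)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Clear}$(\cL,\ell)$, for a list $\cL$ of disjoint nodes with their states and $\ell\in(0,1]$}\label{alg:clear}
\begin{algorithmic}[1]
\State While $\cL$ contains a heavy node, replace it by its children and sample their states\label{line:refine}
\State For each marked $v\in\cL$, take the candidate $w_v=v$. For each light $v\in\cL$, run Algorithm~\ref{alg:propose}, which may return a candidate $w_v$
\State Give each candidate an independent label $\xi_v$, uniform on $(0,1)$
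\For{each candidate with $\xi_v<\ell$, in increasing order of label}
  \State \textbf{if} \textsc{Clear}$\big(\Pi(v,w_v)\setminus\{w_v\},\,\xi_v\big)$ \textbf{then return} false
\EndFor
\State \Return true
\end{algorithmic}
\end{algorithm}

All calls use fresh randomness. States sampled inside a call of \textsc{Clear} are forgotten when it returns.

\begin{thm}\label{thm:main}
For every $d\ge1$, $T\ge2$ and $\cA$, Algorithm~\ref{alg:main} samples from the law of $\chi$ in expected time at most $C(\log T)^{cd}$, where $c$ is an absolute constant.

If the states in line~1 are sampled conditionally on $K_{[0,T)}=\kappa$, then the algorithm samples from the corresponding conditional law of $\chi$. Its expected running time $\mathcal T(\kappa)$ satisfies, for every set $\mathcal K$ of count vectors,
\begin{equation}\label{eq:bridge}
\E\big[\mathcal T(K_{[0,T)});\,K_{[0,T)}\in\mathcal K\big]\le C(\log T)^{cd}\big(\p[K_{[0,T)}\in\mathcal K]+T^{-2}\big).
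\end{equation}
\end{thm}

For a finite non-empty $A\subset\Z^d$, let $\tau_A:=\inf\{t\ge0:X_t\in A\}$. For $d\ge2$, the harmonic measure from infinity is
\[
\hm_A(z):=\lim_{|x|\to\infty}\p_x[X_{\tau_A}=z\mid\tau_A<\infty].
\]

\begin{thm}\label{thm:dynamic}
Let $d\ge2$, let $R\ge2$ be a power of $2$ and put $S:=\{0,\dots,R-1\}^d$. A set $A\subset S$ can be stored in a deterministic data structure of size $O(1+|A|\log R)$, with insertions and deletions in time $O(\log R)$. For non-empty $A$, each of the following takes expected time at most $C(\log R)^{cd}$, where $c$ is an absolute constant:
\begin{itemize}
\item[(a)] for $d\ge3$ and any starting point, sampling $\tau_A\in\N_0\cup\{\infty\}$ exactly, together with $X_{\tau_A}$ if $\tau_A<\infty$;
\item[(b)] for $d\ge2$, sampling exactly from $\hm_A$.
\end{itemize}
\end{thm}

DLA is the process $A_1,A_2,\dots$ in which $A_1$ is a single site and $A_{k+1}$ is obtained from $A_k$ by adding a site with law $\hm_{\partial A_k}$. Here $\partial A_k$ is the outer vertex boundary of $A_k$.

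\begin{cor}\label{cor:dla}
For every $d\ge2$ and $n\ge2$, the sequence $(A_1,\dots,A_n)$ can be sampled exactly in expected time at most $Cn(\log n)^{cd}$.
\end{cor}

\begin{proof}
Start from the site $(n+1,\dots,n+1)$ and let $R$ be the least power of $2$ with $R\ge2n+3$. Store $A_k\cup\partial A_k\subset S$, which has the same harmonic measure as $\partial A_k$. Each particle requires one sample from Theorem~\ref{thm:dynamic}(b) and at most $2d$ insertions. The data structure is deterministic, so the bound for each sample holds conditionally on the past.
\end{proof}

\section{Sampling a candidate marked node}\label{sec:propose}

Let $W$ be a product of integer ranges and let $f\ge0$ be an explicit function on $W$ with $|W|\max f\le1$. To \emph{draw $\omega$ with probability $f(\omega)$}, pick $\omega\in W$ uniformly and keep it with probability $|W|f(\omega)$. This takes $O(1)$ operations. If a draw or a requirement fails, the routine returns nothing.

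Fix a light node $v=[a,b)$ and write $\p^v$ for probability given its state. Call a profile \emph{regular} if all its members are normal.

Let $Q\in\cQ(v)$ have level $j$ and time $y$. Let $B=w\times\Delta\subset Q$ have level $i$, and put $s=s(w)$. We define $W(Q,B)$ to be the set of count vectors $\kappa$ of $s-a$ steps that lead from $X_a$ to within distance $32\lambda2^i$ of $\Delta$ and satisfy, for $r=1,\dots,d-1$,
\begin{equation}\label{eq:window}
\begin{cases}
|\kappa(e_r)-(s-a)/(2d)|\le6\lambda2^j&\text{if $y$ is anchored at $a$},\\
|K_v(e_r)-\kappa(e_r)-(b-s)/(2d)|\le6\lambda2^j&\text{if $y$ is anchored at $b$}.
\end{cases}
\end{equation}
The number of steps, the end point and $\kappa(e_1),\dots,\kappa(e_{d-1})$ determine $\kappa$. So $W(Q,B)$ is indexed by part of a product set of size at most $(65\lambda2^i)^d(13\lambda2^j)^{d-1}$.

\begin{algorithm}[ht]
\caption{A candidate for a light node $v=[a,b)$}\label{alg:propose}
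\begin{algorithmic}[1]
\State With probability $1/2$ go to line~\ref{line:irr}. With probability $\Gamma h(Q)2^{-dj}$ select $Q\in\cQ(v)$, where $j$ is its level. With the remaining probability return nothing
\State Descend from $Q$, choosing children proportionally to $h$, to the first saturated cube $B$. Let $i$ be its level and $w$ its time, and put $\varpi=\Gamma2^{-d(j-i)}$
\State Require that the time of $Q$ is the smallest fringe node containing $w$\label{line:fringe}
\State Draw $\kappa\in W(Q,B)$ with probability $\p^v[K_{[a,s(w))}=\kappa]/\varpi$, and sample the profile of $w$ given $K_{[a,s(w))}=\kappa$\label{line:draw}
\State Require that the profile is regular, that $w\in\Top(v)$ and that $B$ is the lexicographically first witness of $w$. \Return $w$ and its profile
\State Draw a triple $(w,y,\kappa)$ with probability $2\p^v[K_y=\kappa]$, where $w\subsetneq v$ is a node, $y\in\Pi(v,w)$, and $\kappa$ is a count vector for which $y$ is not normal\label{line:irr}
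\State Sample the profile of $w$ given $K_y=\kappa$
\State Require that $w\in\Top(v)$ and that $y$ is the earliest member of $\Pi(v,w)$ that is not normal. \Return $w$ and its profile
\end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop:propose}
For $C_1$ large enough, Algorithm~\ref{alg:propose} is well defined and has expected cost at most $\cP$. For each node $w\subsetneq v$ and each profile $\sigma$ for which $w\in\Top(v)$, it returns $(w,\sigma)$ with probability $\p^v[\text{the profile of $w$ is }\sigma]$. It has no other outputs.
\end{prop}

\begin{proof}
\emph{The draws are admissible.} Line~1 is possible because $m(v)\le1/2$. This inequality also shows that no cube of $\cQ(v)$ is saturated, so $i<j$ in line~2. By~\eqref{eq:content}, lines~1--2 select each pair $(Q,B)$ in which $B$ is a maximal saturated subcube of $Q$ with probability $\varpi$.

Suppose that the requirement in line~\ref{line:fringe} holds. Then the time $y$ of $Q$ shares no endpoint with $v$, since otherwise its children would be fringe nodes. Hence $s(w)$ is at distance at least $4^j$ from $a$ and from $b$. By Lemma~\ref{lem:counts}(b),
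\[
(65\lambda2^i)^d(13\lambda2^j)^{d-1}\max_\kappa\p^v[K_{[a,s(w))}=\kappa]\le C\lambda^{4d-2}\,2^{-d(j-i)}.
\]
The right-hand side is at most $\varpi$ for large $C_1$, which justifies line~\ref{line:draw}.

In line~\ref{line:irr}, the triples are indexed by a set of size at most $2\cdot4^L(3L+1)(4^L+1)^{2d}$. Each receives probability at most $2\delta$ by Lemma~\ref{lem:counts}(a), so the draw is admissible by~\eqref{eq:lambda}. The bound on the cost is immediate.

\emph{Irregular profiles.} An irregular profile with $w\in\Top(v)$ can be returned only through line~\ref{line:irr}, and through exactly one triple. Its probability is $\frac12\cdot2\p^v[K_y=\kappa]\,\p^v[\sigma\mid K_y=\kappa]=\p^v[\sigma]$.

\emph{Regular profiles.} Let $\sigma$ be regular with $w\in\Top(v)$, and let $i$ be the level of $w$. Let $B$ be the first witness of $w$. Let $y$ be the smallest fringe node containing $w$, let $j$ be its level, and let $Q\supset B$ be the cube with time $y$. The output $(w,\sigma)$ can arise only from this pair $(Q,B)$ and from the value $\kappa$ of $K_{[a,s(w))}$ prescribed by $\sigma$. We check that these choices are available.

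The interval between $s(w)$ and the endpoint at which $y$ is anchored is a union of members of $\Pi(v,w)$ inside the parent of $y$. The sum of $2^{\text{level}}$ over all members inside that parent is $2^i+3\sum_{l=i}^j2^l\le6\cdot2^j$. Regularity therefore gives~\eqref{eq:window} and $|X_{s(w)}-x(y)|\le12\lambda2^j$. Thus $Q\in\cQ(v)$ and $\kappa\in W(Q,B)$.

Suppose that $B\subsetneq B'\subset Q$ for a saturated cube $B'=w'\times\Delta'$ of level $i'$. By~\eqref{eq:drift},
\[
\dist(X_{s(w')},\Delta')\le6\lambda2^{i'}+32\lambda2^i\le32\lambda2^{i'}.
\]
Then $w'$ is marked, which contradicts $w\in\Top(v)$. So $B$ is a maximal saturated subcube of $Q$. The probability of the output is therefore $\varpi\cdot\varpi^{-1}\p^v[K_{[a,s(w))}=\kappa]\,\p^v[\sigma\mid\kappa]=\p^v[\sigma]$.
\end{proof}

\section{Applications}\label{sec:apps}

This section derives Theorem~\ref{thm:dynamic} from Theorem~\ref{thm:main}. Here $\cP$ denotes a bound $C(\log R)^{cd}$.

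\subsection{Hitting a fixed set}\label{sub:fixed}

For a dyadic cube $\Delta\subset\Z^d$ of side $r$, define
\[
g(\Delta):=\tfrac12\1_{\{\Delta\subset A\}}\quad(r=1),\qquad
g(\Delta):=\min\Big\{r^{d-2},\sum_{\Delta'\text{ child of }\Delta}g(\Delta')\Big\}\quad(r\ge2).
\]
The data structure is the tree of non-zero values of $g$ on the dyadic subcubes of $S$. An update changes the values along one branch. Since $d\ge2$, every dyadic cube containing $S$ has the value $g(S)$.

Let $\cA$ be either parity class of $\N_0\times A$. Each site of $A$ belongs to $\cA$ at two of any four consecutive times. By induction, $h(I\times\Delta)=4^jg(\Delta)$ at every level $j\ge1$. So $h$ can be evaluated in time $O(\log R)$, for every starting point of the walk.

For $D\ge R$, the \emph{$D$-stage} runs Algorithm~\ref{alg:main} in blocks of $T_0=\lceil CD^2\rceil$ steps. It stops when the walk hits $A$, or when a block would start at distance at least $D$ from $S$. By~\eqref{eq:gauss}, for large $C$ a block of the free walk ends at such a distance with probability at least $1/2$. So the expected cost of the $D$-stage is $\cP$ whenever $\log D\le C\log R$.

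\begin{proof}[Proof of Theorem~\ref{thm:dynamic}(a)]
For a starting point $x$ and $k\ge1$, consider the pairs $(t,\kappa)$ with $4^k\le t<4^{k+1}$ and $\kappa$ a count vector of $t$ steps leading from $x$ into $S$. Call a pair typical if $|\kappa(e)-t/(2d)|\le2^{k+k/(2d)}$ for all $e$.

As in Section~\ref{sec:propose}, the typical pairs are indexed by a product set of size at most $C4^kR^d2^{(d-1)k+k/2}$. Each has $\p[K_{[0,t)}=\kappa]\le C2^{-(2d-1)k}$ by~\eqref{eq:multi}. The other pairs lie in a product set of size $4^{(k+1)(2d+1)}$, and each has probability at most $4d\exp(-2^{k/d}/2)$ by Hoeffding's inequality. Since $d\ge3$, in both classes the size times the largest probability is at most $m_k/2$, where
\[
m_k:=CR^d2^{-k/2}.
\]
Choosing the class by a fair coin, we can therefore draw each pair with probability $\p[K_{[0,t)}=\kappa]/m_k$.

Fix $k_0\le C\log R$ with $\sum_{k\ge k_0}m_k\le1$ and $4^{k_0}\ge R$, and run the $4^{k_0}$-stage. If it does not hit $A$, restart the clock at its final position $x$. The hitting time from $x$ is at least $4^{k_0}$. Select $k\ge k_0$ with probability $m_k$, draw $(t,\kappa)$, and run Algorithm~\ref{alg:main} with horizon $t$ conditionally on $K_{[0,t)}=\kappa$. If it returns $(t,z)$ with $z\in A$, report this hit. In all other cases report $\tau_A=\infty$.

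Each $(t,z)$ is reported with probability $\p_x[\tau_A=t,X_t=z]$, so the procedure is exact. By~\eqref{eq:bridge}, the expected cost of the last step is at most
\[
C\log R\sum_{k\ge k_0}k^{cd}(m_k+4^{-k})\le\cP.\qedhere
\]
\end{proof}

\subsection{Harmonic measure from infinity}

We use the following classical facts; see~\cite[Chs~4 and~6]{LL} and~\cite[\S\S11--15]{Spitzer}.

For $d\ge3$, put $\varphi(y):=\p_y[\tau_A=\infty]$ and $F(z):=\E_z[\varphi(X_1)]$ for $z\in A$. Then $\hm_A=F/\mathrm{cap}(A)$, where $\mathrm{cap}(A):=\sum_{z\in A}F(z)$. Also $\sum_{z\in A}G(x-z)F(z)=1$ for $x\in A$, where the Green function satisfies $G(x)\le C(1+|x|)^{2-d}$.

For $d=2$, let $\fa$ be the potential kernel, which satisfies $\E_x[\fa(X_1)]-\fa(x)=\1_{\{x=0\}}$. The sum $\sum_w\hm_A(w)\fa(y-w)$ is constant in $y\in A$. Fix $w_0\in A$ and put
\[
\varphi(y):=\sum_{w\in A}\hm_A(w)\big(\fa(y-w)-\fa(w_0-w)\big),\qquad F:=\hm_A .
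\]

In both cases $\varphi$ vanishes on $A$ and is harmonic off $A$, and $F(z)=\E_z[\varphi(X_1)]$ for $z\in A$. Optional stopping and path reversal give, for every $t\ge1$ and $z\in A$,
\begin{equation}\label{eq:reverse}
F(z)=\E_z[\varphi(X_t);\,X_1,\dots,X_t\notin A]=\sum_y\varphi(y)\,\p_y[\tau_A=t,X_t=z].
\end{equation}

\begin{lem}\label{lem:pair}
There are an explicit $\gamma\ge1/\cP$ and a routine of expected cost $\cP$ that returns either nothing or a pair $(z,y)$ with $z\in A$ and $\dist(y,S)\le2R^2$. The probability $\rho(z,y)$ of returning $(z,y)$ satisfies
\[
\sum_y\rho(z,y)\varphi(y)=\gamma F(z)/g(S).
\]
\end{lem}

\begin{proof}
Descend from $S$, choosing children proportionally to $g$. Stop at the first cube $\Delta$, of side $r$, that is a single site or has $g(\Delta)=r^{d-2}$. The possible outcomes are disjoint and cover $A$. Each has probability $g(\Delta)/g(S)$ and satisfies $g(\Delta)\ge r^{d-2}/2$.

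Let $\lambda':=\lceil C_2\sqrt{\log R}\rceil$ and let $Y$ be the set of sites within distance $\lambda'r$ of $\Delta$. Put
\[
\gamma:=\tfrac14(2\lambda'+1)^{-d},\qquad\beta:=\frac{\gamma}{g(\Delta)r^2},
\]
so that $\beta|Y|\le1/2$. By~\eqref{eq:reverse}, it suffices to return each $(z,y)$ with $z\in A\cap\Delta$ with conditional probability
\[
\beta\sum_{t=r^2}^{2r^2-1}\p_y[\tau_A=t,X_t=z].
\]
We use two mutually exclusive branches.

With probability $\beta|Y|$, pick $y\in Y$ uniformly and run Algorithm~\ref{alg:main} from $y$ with horizon $2r^2$. Return $(X_{\tau_A},y)$ if $r^2\le\tau_A<2r^2$ and $X_{\tau_A}\in\Delta$. This accounts for all $y\in Y$.

With probability $\varepsilon:=1/(2R^2)$, draw $(z,t,\kappa)$ with probability $\beta\,\p[K_{[0,t)}=\kappa]/\varepsilon$. Here $z\in\Delta$, $r^2\le t<2r^2$, and $\kappa$ leads from $z$ to a site $y\notin Y$. There are at most $R^C$ triples, and $\p[K_{[0,t)}=\kappa]\le2d\,e^{-\lambda'^2/4}$ for each. So the draw is admissible for large $C_2$. Generate step by step a uniform path from $z$ with counts $\kappa$. Return $(z,y)$ if $z\in A$ and the path does not return to $A$. By path reversal, this accounts for all $y\notin Y$. This branch adds $O(\varepsilon R^2\log R)$ to the expected cost.
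\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}(b)]
A \emph{trial} runs the routine of Lemma~\ref{lem:pair}. If it obtains $(z,y)$, it accepts $z$ with probability $\varphi(y)/M$, for a constant $M$ specified below. The first accepted point in a sequence of independent trials has law $\hm_A$.

\emph{Case $d\ge3$.} Take $M=1$, and accept if part~(a), started from $y$, reports $\tau_A=\infty$. A trial succeeds with probability $\gamma\,\mathrm{cap}(A)/g(S)$.

To bound this from below, spread the mass $g(S)$ down the tree, splitting it among children proportionally to $g$. This gives a measure $\mu$ on $A$ with $\mu(\Delta)\le g(\Delta)\le r^{d-2}$ for every dyadic cube of side $r$. Summing over dyadic scales gives $\sum_xG(x-z)\mu(x)\le C\log R$ for all $z$. Hence
\[
g(S)=\sum_{x\in A}\mu(x)\sum_{z\in A}G(x-z)F(z)\le C\,\mathrm{cap}(A)\log R .
\]
So the expected number of trials is at most $\cP$.

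\emph{Case $d=2$.} We have $\fa(x)=\tilde\fa(x)+O(\|x\|^{-2})$ for $x\ne0$, where $\tilde\fa(x)=\frac2\pi\log\|x\|+c_0$ with an explicit constant $c_0$. Moreover, $\fa(x)$ can be computed exactly in $O(\|x\|^2)$ operations from its values on the diagonal, using harmonicity~\cite[\S15]{Spitzer}. Let $\hat\fa(x)$ equal $\tilde\fa(x)+\|x\|^2(\fa(x)-\tilde\fa(x))$ with probability $\|x\|^{-2}$, and $\tilde\fa(x)$ otherwise. Put $\hat\fa(0)=0$. Then $\hat\fa(x)$ has mean $\fa(x)$, is within $O(1)$ of $\fa(x)$, and has expected cost $O(1)$.

Run the $D$-stage from $y$ with $D=R^{c_1}$, where the constant $c_1\ge4$ is fixed below. Reject if it hits $A$. Otherwise it ends at a point $y'$ with $D\le\dist(y',S)\le D+T_0$. By optional stopping, it now suffices to accept with probability $\varphi(y')/M$.

Put $b:=\frac2\pi\log\|y'\|$. For every $w\in A$, the variable
\[
f(w):=\hat\fa(y'-w)-\hat\fa(w_0-w)
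\]
lies within $\eta:=C\log R$ of $b$, where $C$ does not depend on $c_1$. Choose $c_1$ so that always $b\ge5\eta$, and choose $M\le C\log R$ so that always $b+\eta\le M$. Let $U$ be uniform on $(0,M)$. Accept if $U<b-\eta$ and reject if $U>b+\eta$. In the remaining case, obtain an independent $w\sim\hm_A$ by a recursive call, and accept if $U<f(w)$.

Suppose first that $w$ is supplied by an oracle. The acceptance probability is then $\E[f(w)]/M=\varphi(y')/M$, so the procedure is exact. A trial succeeds with probability $\gamma/(g(S)M)\ge1/\cP$, since $g(S)\le1$. As $2\eta\le(b-\eta)/2$, the probability that a trial consults the oracle is at most half the probability that it succeeds. So the expected total number of oracle calls is at most $1/2$.

Now use recursive calls down to depth $n$ and the oracle below that depth. By induction on $n$, the output is exact and the expected number of calls at depth $n$ is at most $2^{-n}$. Letting $n\to\infty$ shows that the fully recursive procedure terminates almost surely, is exact, and has expected cost at most $\cP$.
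\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For the analysis, attach to each node $w$ a uniform label $\xi_w$ on $(0,1)$, with all labels independent of each other and of $X$.

\subsection{Algorithm~\ref{alg:main} samples the first-passage event}\label{sub:valid}

\begin{lem}\label{lem:clear}
\textsc{Clear}$(\cL,\ell)$ terminates. It returns true with the conditional probability, given the states of $\cL$, that $\xi_w\ge\ell$ for all $w\in\Top(\cL)$.
\end{lem}

\begin{proof}
We use induction on the largest level in $\cL$. The empty list is trivial. Line~\ref{line:refine} samples states from their correct law and does not change $\Top(\cL)$. Condition on the resulting \emph{refined list}.

Imagine making the recursive call for every candidate with label below $\ell$, whether or not the loop reaches it. For a member $v$, let $\eta_v$ be the label of its candidate if that call returns true, and let $\eta_v=\infty$ in all other cases. The variables $\eta_v$ are independent. By Proposition~\ref{prop:propose}, \eqref{eq:split} and the induction hypothesis, the density of $\eta_v$ at $\xi<\ell$ is
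\[
\E^v\Big[\sum_{w\in\Top(v)}\1\{\xi_{w'}\ge\xi\text{ for all }w'\in\Top(v)\setminus\{w\}\}\Big],
\]
where $\E^v$ is expectation given the state of $v$. Hence
\begin{equation}\label{eq:minlabel}
\eta_v\wedge\ell\quad\text{has the law of}\quad\ell\wedge\min_{w\in\Top(v)}\xi_w,
\end{equation}
with $\min\emptyset=\infty$. The procedure returns true exactly when all $\eta_v$ are infinite.
\end{proof}

Consider the \emph{ideal run}, which is given the whole path of $X$. It treats leaves, marked nodes and heavy nodes as Algorithm~\ref{alg:main} does, but reads the states from the path. It discards a light node $v$ if $\Top(v)$ is empty. Otherwise it takes the earliest $w\in\Top(v)$ and pushes $w$ and the later members of $\Pi(v,w)$. It never discards an interval that contains a marked leaf, so it returns $\chi$.

The history of the stack in the ideal run depends on the steps inside the current nodes only through their states. Given this history, those steps are therefore independent uniform arrangements.

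Now let Algorithm~\ref{alg:main} process a light node $v$. By Proposition~\ref{prop:propose} and Lemma~\ref{lem:clear}, it accepts $w$ with profile $\sigma$ with probability
\[
\p^v[\sigma]\,\1_{\{w\in\Top(v)\}}\,\p[\Top(\cL_-)=\emptyset\mid\sigma].
\]
By~\eqref{eq:split}, this is the probability that the profile is $\sigma$ and $w$ is the earliest element of $\Top(v)$. So the stacks of the two runs have the same transition probabilities, and hence the same law. The argument is unchanged if we condition on $K_{[0,T)}$. This proves the assertions of Theorem~\ref{thm:main} about the output.

\subsection{Computational complexity of Algorithm~\ref{alg:main}}

An \emph{action} is the treatment of one member of a stack or list, excluding calls of \textsc{Clear}. It consists of classifying the node and then splitting it or running Algorithm~\ref{alg:propose}, together with its share of the sorting. Given the past, an action has expected cost at most $\cP$.

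We use the following form of Wald's inequality~\cite[Lem.~5.2]{GLM}. If non-negative adapted variables have conditional means at most $b$, then their sum up to an integrable stopping time $M$ has mean at most $b\,\E[M]$. It therefore suffices to count actions.

For a node $u$, let $N(u):=|\Top(u)|$. Let $H(u)$ be the number of heavy nodes in $u$ that are not contained in an element of $\Top(u)$. For a list, $N(\cL)$ and $H(\cL)$ are the sums over its members.

\begin{lem}\label{lem:cubic}
If $\cL$ has at most $3L$ members, then the expected number of actions of \textsc{Clear}$(\cL,1)$, including all recursive calls, is at most
\[
C\,\E\big[(N(\cL)+1)^3(L+H(\cL))\,\big|\,\text{states of }\cL\big].
\]
\end{lem}

\begin{proof}
\emph{Step 1: reduction to a fixed path.} Given the path and the labels, define a tree of calls with root $(\cL,1)$ as follows. In a call $(\cL',\ell)$, refine $\cL'$ using the states of the path. For a member $v$ of the refined list, call $w\in\Top(v)$ \emph{eligible} if $\xi_w<\ell$ and all elements of $\Top(\cL')$ outside $v$ have larger labels than $w$. Each eligible $w$ gives a child call $(\Pi(v,w)\setminus\{w\},\xi_w)$. Let $\Phi(\cL',\ell)$ be the total number of actions in the tree below and including $(\cL',\ell)$.

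We claim that the expected number of actions of \textsc{Clear}$(\cL',\ell)$ is $\E[\Phi(\cL',\ell)\mid\text{states of }\cL']$. Condition on the refined list. A candidate of $v$ with label $\xi<\ell$ is tested exactly when $\eta_{v'}>\xi$ for all $v'\ne v$. This event is independent of the candidate and of its test. By~\eqref{eq:minlabel}, its probability is that of all labels in $\Top(\cL')$ outside $v$ exceeding $\xi$. The claim follows from Proposition~\ref{prop:propose} by induction on the largest level.

Every call in the tree starts with at most $3L$ nodes and splits only nodes counted by $H(\cL)$. So it performs at most $C(L+H(\cL))$ actions. It remains to show that, for a fixed path with $N=N(\cL)$, the mean number of calls is at most $(N+1)^3$.

\emph{Step 2: counting calls.} List $\Top(\cL)$ as $w_1,\dots,w_N$ in increasing order of label. These are disjoint intervals, and their order in time is a uniformly random permutation. A call at depth $r\ge1$ is determined by the successive eligible nodes $w_{k_1},\dots,w_{k_r}$ leading to it, and $k_1>\dots>k_r$.

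By induction on $j$, using eligibility and~\eqref{eq:split}, the following holds. The nodes $w_1,\dots,w_{k_j}$ lie in a single member of the refined list at depth $j-1$, and $w_1,\dots,w_{k_j-1}$ belong to $\Top$ of the list at depth $j$.

For $j\ge2$, that single member is an interval disjoint from $w_{k_{j-1}}$. So the event
\[
E_j:=\{w_{k_{j-1}}\text{ lies before all of }w_1,\dots,w_{k_j},\text{ or after all of them}\}
\]
occurs. Given the relative order in time of $w_1,\dots,w_{k_j}$, the event $E_j$ has probability $2/(k_j+1)$, and $E_{j+1},\dots,E_r$ are determined. Thus the sequence $(k_1,\dots,k_r)$ occurs with probability at most $\prod_{j=2}^r2/(k_j+1)$. Summing over all decreasing sequences, the mean number of calls is at most
\[
1+\sum_{k_1=1}^N\prod_{k=1}^{k_1-1}\Big(1+\frac2{k+1}\Big)=1+\sum_{k_1=1}^N\frac{(k_1+1)(k_1+2)}6\le(N+1)^3.\qedhere
\]
\end{proof}

The remaining estimates concern only the path of $X$. Let $p_n(x):=\p_0[X_n=x]$ and let $(\cF_t)$ be the filtration of $X$.

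\begin{lem}\label{lem:potential}
Let $\mu$ be a measure on $[0,4^L)\times\Z^d$ with $\mu(Q)\le b\,2^{dl}$ for all cubes $Q$ of each level $l\le L$. Then, for all $(r,x)$,
\[
\sum_{t\ge r}\sum_z\mu(t,z)\,p_{t-r}(z-x)\le CbL.
\]
\end{lem}

\begin{proof}
The term $t=r$ is at most $b$. The times with $4^l\le t-r<4^{l+1}$ meet at most four nodes of level $l$. For these times, \eqref{eq:gauss} gives $p_{t-r}(z-x)\le C2^{-dl}\exp(-|z-x|^2/(C4^l))$. Summing over the cubes of level $l$ gives at most $Cb$ for each $l<L$.
\end{proof}

Put $\theta:=1/(2\Gamma q)\ge1/\cP$. A cube of level $j$ is \emph{dense} if $h(Q)\ge\theta2^{dj}$. A node $y$ of level $j$ is \emph{busy} if some dense cube $y\times\Delta$ has $\dist(X_{s(y)},\Delta)\le52\lambda2^j$. Marked nodes are busy.

We also have
\begin{equation}\label{eq:heavy}
\text{if all nodes are normal, then every heavy node strictly contains a busy node.}
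\end{equation}
Indeed, $m(v)>1/2$ forces some cube of $\cQ(v)$ to be dense. If its time $y$ has level $j$, then $s(y)$ is separated from the anchoring endpoint by at most four nodes of level $j$. So $|X_{s(y)}-x(y)|\le8\lambda2^j$, and $y$ is busy.

Call an event \emph{likely} if its complement has probability at most $C4^{-8L}$. There are at most $2\cdot4^L$ nodes. By Hoeffding's inequality and~\eqref{eq:lambda}, it is likely that all of them are normal.

\begin{lem}\label{lem:before}
It is likely that at most $\cP$ busy nodes $y$ have $s(y)\le\tau$.
\end{lem}

\begin{proof}
Fix a level $j$. Put $\Lambda:=C_3\lambda^6$, with $C_3$ a large integer, and $D:=\Lambda4^j$. For a node $y$ of level $j$ with $s=s(y)\ge D$, let $V_s$ be the event that $y$ is busy and $|X_s-X_{s-D}|\le\lambda\sqrt D$. Let $J_s$ be the event that $(t,X_t)\in\cA$ for some $t\in y$. We first show that
\begin{equation}\label{eq:absorb}
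\p[V_s\mid\cF_{s-D}]\le\cP\cdot\p[J_s\mid\cF_{s-D}].
\end{equation}

Condition on $\cF_{s-D}$ and write $x=X_{s-D}$. On $V_s$, the node $y$ is made busy by a dense cube $Q=y\times\Delta$ with $\dist(x,\Delta)\le\lambda\sqrt D+52\lambda2^j$. There are at most $(C\lambda\sqrt\Lambda)^d\le\cP$ such cubes. Fix one of them.

All points $z,z'$ within distance $52\lambda2^j$ of $\Delta$ satisfy $|z-x|\le2\lambda\sqrt D\le D^{2/3}$ and $|z-z'|\le C\lambda2^j$. For $D\le n<D+4^j$, it follows that
\[
\Big|\frac{\|z-x\|^2}{D}-\frac{\|z'-x\|^2}{n}\Big|\le C\big(\lambda^2\Lambda^{-1/2}+\lambda^2\Lambda^{-1}\big)\le C.
\]
Let $p_*$ be the minimum of $p_{t-s+D}(z'-x)$ over $(t,z')\in Q\cap\cA$. These points have the correct parity, so~\eqref{eq:lclt} gives $p_D(z-x)\le Cp_*$. Hence
\begin{equation}\label{eq:near}
\p[\dist(X_s,\Delta)\le52\lambda2^j\mid\cF_{s-D}]\le C\lambda^d2^{dj}p_*.
\end{equation}

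Spread the mass $h(Q)$ down the subcubes of $Q$, splitting it among children proportionally to $h$. This gives a measure $\mu$ on $Q\cap\cA$ with $\mu(Q')\le h(Q')$ for all $Q'\subset Q$. So Lemma~\ref{lem:potential} applies with $b=1$. Put $Z:=\sum_{t\in y}\mu(t,X_t)$. Conditionally on $\cF_{s-D}$, we have $\E[Z]\ge\theta2^{dj}p_*$. The Markov property and Lemma~\ref{lem:potential} give $\E[Z^2]\le CL\,\E[Z]$. By the Cauchy--Schwarz inequality,
\[
\p[J_s\mid\cF_{s-D}]\ge\p[Z>0\mid\cF_{s-D}]\ge\theta2^{dj}p_*/(CL).
\]
Comparing with~\eqref{eq:near} and summing over $Q$ proves~\eqref{eq:absorb}.

Let $\zeta_s:=\1(V_s\cap\{s\le\tau\})$ for these $s$, and $\zeta_s:=0$ at all other times. For any $r\ge0$, \eqref{eq:absorb} gives
\[
\E\Big[\sum_{s>r}\zeta_s\,\Big|\,\cF_r\Big]\le\Lambda+\cP\cdot\E\Big[\sum_{s\ge r+D}\1\big(J_s\cap\{s-D\le\tau\}\big)\,\Big|\,\cF_r\Big].
\]
A non-zero term on the right requires $s-D\le\tau<s+4^j$. This holds for at most $\Lambda+1$ multiples $s$ of $4^j$. So the left-hand side is at most $\cP$. By Lemma~\ref{lem:tail} with $k=20L$, we have $\sum_s\zeta_s\le\cP$ outside an event of probability $4^{-10L}$.

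At most $\Lambda$ nodes of level $j$ start before $D$. For each other node, $|X_s-X_{s-D}|>\lambda\sqrt D$ has probability at most $\delta$. A union bound over nodes and levels completes the proof.
\end{proof}

\begin{lem}\label{lem:inside}
It is likely that $N(u)+H(u)\le\cP$ for all nodes $u$.
\end{lem}

\begin{proof}
Let $\cB(u)$ be the set of busy nodes in $u$ that are not strictly contained in an element of $\Top(u)$. Suppose that all nodes are normal. Clearly $\Top(u)\subset\cB(u)$. By~\eqref{eq:heavy}, a node counted by $H(u)$ strictly contains a busy node. It therefore strictly contains either that node as an element of $\cB(u)$, or the element of $\Top(u)$ above it. Hence $N(u)+H(u)\le(L+1)|\cB(u)|$.

Call a cube with time in $u$ \emph{free} if it is not strictly contained in a saturated cube with time in $u$. Let $y\in\cB(u)$ have level $j$ and be made busy by $Q$. Then $Q$ is free. Indeed, suppose that $Q\subsetneq w'\times\Delta'$ for a saturated cube of level $i'>j$ with $w'\subset u$. Then~\eqref{eq:drift} gives
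\[
\dist(X_{s(w')},\Delta')\le6\lambda2^{i'}+52\lambda2^j\le32\lambda2^{i'}.
\]
So $w'$ is marked, which contradicts $y\in\cB(u)$.

Let $U_j$ be the set of points $(s(y),x)$ such that $y\subset u$ has level $j$ and $\dist(x,\Delta)\le52\lambda2^j$ for some free dense cube $y\times\Delta$. This set is deterministic. By the previous paragraph, $|\cB(u)|$ is at most the total number of visits of $(t,X_t)$ to the sets $U_j$.

Let $Q'$ be a cube of level $l\ge j$ with time in $u$. The sum of $h(Q)$ over the free cubes $Q\subset Q'$ of level $j$ is at most $h(Q')$. This follows by induction on $l$: for $l>j$ the sum is empty if $Q'$ is saturated, and otherwise $h(Q')$ is the sum over its children. Thus $Q'$ contains at most $\theta^{-1}2^{d(l-j)}$ free dense cubes of level $j$.

We claim that every cube $Q''$ of level $l$ satisfies
\[
|U_j\cap Q''|\le C\lambda^{2d}\theta^{-1}2^{dl}.
\]
If $l<j$, this holds because $U_j$ meets at most one time slice of $Q''$. If $l\ge j$, let $l'$ be the minimum of $l$ and the level of $u$. The cubes that contribute to $U_j\cap Q''$ lie in at most $C\lambda^d2^{d(l-l')}$ cubes of level $l'$ with time in $u$. Each contributing cube accounts for at most $(105\lambda2^j)^d$ points, and the claim follows.

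By Lemma~\ref{lem:potential}, the expected number of future visits to $U_j$ is at most $\cP$ from every point of space-time. By Lemma~\ref{lem:tail} with $k=20L$, the number of visits is at most $\cP$ outside an event of probability $4^{-10L}$. A union bound over the at most $2\cdot4^L(L+1)$ pairs $(u,j)$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The law of the output was identified in Subsection~\ref{sub:valid}, so it remains to count actions.

Suppose that a light node $v$ is popped. If $w\in\Top(v)$, then $N(\cL_-)\le N(v)$ and $H(\cL_-)\le H(v)$. By Proposition~\ref{prop:propose} and Lemma~\ref{lem:cubic}, the expected number of actions spent on $v$, including the call of \textsc{Clear}, is at most
\[
C\,\E^v\big[(N(v)+1)^4(L+H(v))\big].
\]
The stack has the same law as in the ideal run. In that run, the steps in $v$ have law $\p^v$ given the history at the moment when $v$ is popped. Let $M$ be the number of nodes popped in the ideal run, and put
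\[
\Psi:=(L+M)\max_u\,(N(u)+1)^4(L+H(u)).
\]
Then $\mathcal T(\kappa)\le\cP\cdot\E[\Psi\mid K_{[0,T)}=\kappa]$. Counting all nodes shows that always $\Psi\le C4^{6L}$.

Suppose that all nodes are normal and that the events of Lemmas~\ref{lem:before} and~\ref{lem:inside} occur. Every node popped in the ideal run starts no later than $\tau$. Apart from the initial nodes, the parent of each popped node is either a popped heavy node or contains a popped marked node. By~\eqref{eq:heavy}, such a parent either contains the time $\tau$ or contains a busy node that starts no later than $\tau$. Each node is contained in at most $L+1$ nodes, so Lemma~\ref{lem:before} gives $M\le\cP$. Lemma~\ref{lem:inside} then gives $\Psi\le\cP$.

We have shown that $\Psi\le\cP$ outside an event of probability $C4^{-8L}$. Therefore
\[
\E[\Psi;\,K_{[0,T)}\in\mathcal K]\le\cP\cdot\p[K_{[0,T)}\in\mathcal K]+C4^{-2L}.
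\]
This proves~\eqref{eq:bridge}. Taking $\mathcal K$ to be the set of all count vectors gives the unconditional bound.
\end{proof}

\appendix
\section{Estimates for the walk and its step counts}

We use the Gaussian upper bound and the local limit theorem with moderate deviations for simple random walk~\cite[Ch.~2]{LL}:
\begin{gather}
p_n(x)\le Cn^{-d/2}\exp\big(-|x|^2/(Cn)\big),\qquad n\ge1,\label{eq:gauss}\\
C^{-1}\le p_n(x)\,n^{d/2}\exp\big(d\|x\|^2/(2n)\big)\le C,\qquad n\ge C,\quad|x|\le n^{2/3},\quad n+\textstyle\sum_ix_i\text{ even}.\label{eq:lclt}
\end{gather}
Let $M_n^\nu$ be the multinomial mass function with $n\ge1$ trials and probabilities $\nu(e)\ge1/(4d)$ on the $2d$ steps. By Stirling's formula,
\begin{equation}\label{eq:multi}
\max_\kappa M_n^\nu(\kappa)\le Cn^{-(2d-1)/2},\qquad
M_n^\nu(n\nu)\ge C^{-1}n^{-(2d-1)/2}\quad\text{if $n\nu$ has integer entries}.
\end{equation}

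\begin{lem}\label{lem:counts}
Let $v=[a,b)$ be a normal node of level $k$.
\begin{itemize}
\item[(a)] For each node $y\subsetneq v$, we have $\p^v[y\text{ is not normal}]\le\delta$.
\item[(b)] If $a<s<b$ and $m=\min\{s-a,b-s\}$, then $\max_\kappa\p^v[K_{[a,s)}=\kappa]\le C\lambda^{2d-1}m^{-(2d-1)/2}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $y$ have level $i<k$. The conditional mean of $K_y(e)$ differs from $4^i/(2d)$ by at most $\lambda2^k4^{i-k}\le\lambda2^i/2$. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, a deviation from this mean of more than $\lambda2^i/2$ has probability at most $2e^{-\lambda^2/2}$. Sum over the $2d$ steps.

(b) If $2^k<4d\lambda$, then $m\le(4d\lambda)^2$ and the bound is trivial. Otherwise $\nu:=K_v/4^k$ has all entries at least $1/(4d)$, and
\[
\p^v[K_{[a,s)}=\kappa]=\frac{M^\nu_{s-a}(\kappa)\,M^\nu_{b-s}(K_v-\kappa)}{M^\nu_{b-a}(K_v)}.
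\]
Apply~\eqref{eq:multi}, using $\max\{s-a,b-s\}\ge(b-a)/2$.
\end{proof}

\section{Tails of additive functionals}

The following is a version of Khas'minskii's lemma.

\begin{lem}\label{lem:tail}
Let $(\zeta_t)_{t\ge0}$ be adapted, with $0\le\zeta_t\le b$ and $\E[\sum_{t>r}\zeta_t\mid\cF_r]\le b$ for all $r\ge0$. Then $\p[\sum_t\zeta_t>3bk]\le2^{-k}$ for all $k\in\N_0$.
\end{lem}

\begin{proof}
Let $\sigma_k$ be the first time at which the partial sum exceeds $3bk$. At that time the partial sum is at most $3bk+b$. So $\sigma_{k+1}<\infty$ requires the remaining sum to exceed $2b$. By Markov's inequality, this has conditional probability at most $1/2$ given $\cF_{\sigma_k}$ on $\{\sigma_k<\infty\}$. The claim follows by induction.
\end{proof}

\end{document}
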